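# Optimal conformal causal inference for cluster randomized trials: shortest prediction sets without within-cluster exchangeability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing conformal intervals for treatment effects in cluster randomized trials combine two intervals of level $1-\beta$ by a union bound and guarantee coverage $1-2\beta$. At the individual level they also assume within-cluster exchangeability. We give a procedure with finite-sample coverage $1-\alpha$, marginally or within a covariate subgroup, under arbitrary within-cluster dependence. For every distribution, its length converges to a bound that no valid procedure can beat in expectation at any sample size. Its marginal version is bounded with the fewest clusters possible, 19 instead of 38 for 90% coverage. We then determine how much of the factor 2 is necessary. For an observed cluster, all of it is. For an observed member of a large, weakly correlated cluster, the factor tends to 1. When only covariates are available and the absolute residuals have log-concave survival functions, the best possible factor is $1.329\ldots$. We also show that the existing individual-level subgroup guarantee can fail, and we repair it.

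## 1. Introduction

A cluster randomized trial (CRT) assigns treatment to whole groups, such as clinics or schools. The number of groups is often small, so finite-sample guarantees are valuable. This article concerns prediction sets for the treatment effect of a new cluster or of one of its members. We ask how short such sets can be and how few clusters they need.

### 1.1 Prediction intervals for treatment effects

Wang, Li and Yu (2024), hereafter WLY, introduced conformal causal inference for CRTs. They calibrate an interval of level $1-\beta$ for each potential outcome. Their Theorems 1 and 2 give coverage $1-2\beta$ for an observed cluster and an observed individual, whose current treatment may be arbitrarily confounded. Their Corollaries 1 and 2 give the same coverage from covariates alone. The individual-level results assume that members of a cluster are exchangeable, and WLY leave the removal of this assumption open.

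Their construction builds on hierarchical conformal prediction (Dunn et al., 2023; Lee et al., 2023) and on the union bound of Kivaranovic et al. (2020) and Lei and Candès (2021). Shen and Yu (2026) have since obtained near-conditional coverage in CRTs, retaining exchangeability for individual effects.

A second line of work asks what the two marginal outcome distributions imply about the effect. The sharp answer for its distribution function is due to Makarov (1982). Zhang and Richardson (2025) apply it to prediction intervals, and Du and Li (2026) attain it with design-based bands for effect quantiles. Bodik et al. (2025) obtain shorter intervals by assuming a value for the correlation between the potential outcomes. We make no assumption of that kind.

### 1.2 Dual bounds and risk control

Our method combines two known tools. The first bounds an unobservable function of both potential outcomes by a sum of two observable functions, one for each arm. By Kantorovich duality this loses nothing in the worst case. Ji et al. (2023) use such bounds, with inverse probability weights, for asymptotic inference on partially identified parameters. The second tool is conformal risk control (Angelopoulos et al., 2024), which calibrates the mean of a bounded monotone loss in finite samples.

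### 1.3 Our contribution

We apply these tools to whole clusters and calibrate both arms together. Theorem 1 gives coverage $1-\alpha$ without within-cluster exchangeability. Theorem 2 shows that the method can be made optimal both in length, for every distribution, and in the number of clusters required.

Theorems 3 and 4 quantify the gain over WLY through two ideas. First, a confounded assignment acts on a whole cluster, so it cannot select the worse arm separately for each member. Second, a random interval can be shorter on average than the fixed interval given by Makarov's sharp bound. To our knowledge, these optimality results and constants are new. Proofs are in the Appendix.

## 2. Notation, assumptions, and targets of inference

### 2.1 Potential outcomes framework

A cluster has $N$ members, cluster covariates $R$ and individual covariates $X_1,\dots,X_N$, all Euclidean. Write $Z=(N,R,X_1,\dots,X_N)$ and $B_j=(X_j,R,N)$. The potential outcomes under treatment $a\in\{0,1\}$ are $\mathbf Y(a)=(Y_1(a),\dots,Y_N(a))$, and $\tau_j=Y_j(1)-Y_j(0)$. Let $W=(Z,\mathbf Y(1),\mathbf Y(0))$. The trial records $Z_i$, $A_i$ and $\mathbf Y_i=\mathbf Y_i(A_i)$ for $i=1,\dots,m$.

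**Assumption 1** (Sampling). $W_1,\dots,W_m$ are independent draws from an unknown law $P$.

**Assumption 2** (Randomization). $A_1,\dots,A_m$ are independent Bernoulli$(\pi)$ variables, independent of the $W_i$, with $\pi\in(0,1)$ known.

These are the first two assumptions of WLY, and we do not use their third. Put $\pi_1=\pi$, $\pi_0=1-\pi$ and $\pi_*=\min(\pi_0,\pi_1)$.

### 2.2 Targets of conformal inference

A test cluster $W\sim P$ is drawn independently of the trial. Its treatment $A_{\rm test}$ may depend on $W$ in any way. A member $J$ is then drawn uniformly from the cluster. There are two settings.

- In **setting O** we observe $B_J$, $A_{\rm test}$ and $Y_J(A_{\rm test})$.
- In **setting B** we observe only $B_J$.

A *procedure* maps this information, the trial data and independent auxiliary randomness, in a jointly measurable way, to a set $\widehat C\subset\mathbb R$. Fix $\alpha\in(0,1)$ and a Borel covariate subgroup $\Omega$, possibly the whole space. The procedure is *valid* if

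$$
\Pr(\tau_J\in\widehat C\mid B_J\in\Omega)\ge1-\alpha \tag{1}
$$

for every $P$ with $p=\Pr(B_J\in\Omega)>0$ and every mechanism for $A_{\rm test}$.

Its *length* is $\widehat\ell_m=E(|\widehat C|\mid\text{trial data},B_J\in\Omega)$, where $|\cdot|$ is Lebesgue measure. In computing length we take $A_{\rm test}$ to be an independent Bernoulli$(\pi)$ variable.

Cluster-level effects are the case $N=1$. As in WLY, one replaces each cluster by a single record of its averaged outcomes and covariates.

### 2.3 Weights for covariate subgroups

Conditioning on $B_J\in\Omega$ favours clusters with many subgroup members. The matching weights are

$$
\omega_j=N^{-1}I\{B_j\in\Omega\},\qquad \omega=\textstyle\sum_j\omega_j\le1,\qquad E\omega=p .
$$

Algorithm 2 of WLY instead gives each cluster that meets the subgroup the same total weight.

**Proposition 1.** *Fix $\beta\in(0,1/2)$. Under all three assumptions of WLY, the subgroup coverage of their Algorithm 2 at nominal level $1-\beta$ can be arbitrarily close to zero.*

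Thus the subgroup part of their Theorem 2 does not hold as stated. The step that fails is Lemma 1(c) of their supplement. Their marginal and cluster-level results are unaffected.

## 3. Optimal conformal causal inference

### 3.1 Finite-sample coverage

A *rule* $\phi$ is a pair of Borel functions $\phi_a(b,y,\tau)\in[0,1]$, $a=0,1$. It gives the probability of including $\tau$ when the test individual has covariates $b$, treatment $a$ and outcome $y$. In setting B it may depend only on $(b,\tau)$. Its loss on a cluster is

$$
M_\phi(W)=\max_{a\in\{0,1\}}\sum_{j=1}^N\omega_j\{1-\phi_a(B_j,Y_j(a),\tau_j)\}. \tag{2}
$$

A *certificate* for $\phi$ is a pair of Borel functions with $0\le u_a(z,\mathbf y)\le\omega(z)$ such that, for every $W$,

$$
M_\phi(W)\le u_1(Z,\mathbf Y(1))+u_0(Z,\mathbf Y(0)). \tag{3}
$$

A *path* is a jointly measurable family $(\phi^t,u^t)_{t\ge0}$ of rules with certificates, in which $u_a^t$ is nonincreasing and right-continuous in $t$. We set $\phi^\infty=1$ and $u^\infty=0$.

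> **Algorithm 1.** Pooled calibration.
>
> **Input:** trial data, test information, subgroup $\Omega$, level $\alpha$.
>
> **Step 1.** Split the clusters, without looking at the data, into a training fold and a calibration fold $\mathcal I$ of size $n$. Choose any path using the training fold.
>
> **Step 2.** With $\inf\emptyset=\infty$, compute
> $$\widehat t=\inf\Big\{t\ge0:\ \sum_{i\in\mathcal I}\frac{u^t_{A_i}(Z_i,\mathbf Y_i)}{\pi_{A_i}}+\frac1{\pi_*}\le\alpha\Big(1+\sum_{i\in\mathcal I}\omega(Z_i)\Big)\Big\}.$$
>
> **Output:** $\widehat C=\{\tau:\phi^{\widehat t}_{A_{\rm test}}(B_J,Y_J(A_{\rm test}),\tau)\ge\xi\}$, where $\xi$ is an independent uniform variable on $(0,1)$.

**Theorem 1.** *Under Assumptions 1 and 2, Algorithm 1 is valid in both settings, for every sample size, subgroup and choice of path.*

For a simple example, take working models $f_a$ and scores $S_j(a)=|Y_j(a)-f_a(B_j)|$. The WLY intervals with a common radius $t$ have the certificate $u_a^t=\sum_j\omega_jI\{S_j(a)>t\}$. For marginal coverage with $\pi=1/2$, Step 2 then takes the $1-\alpha/2$ hierarchical conformal quantile of the scores of both arms together.

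One may also let $A_{\rm test}$ depend on $J$. The maximum in (2) then moves inside the sum, and Theorems 1 and 2 hold with the same proofs. That version covers a fixed member of an exchangeable cluster, as in WLY, and the certificate just given remains valid for it.

### 3.2 Shortest length and fewest clusters

Let $[P]$ be the set of laws that agree with $P$ on $(Z,\mathbf Y(1))$ and on $(Z,\mathbf Y(0))$. No trial can distinguish between them. With $A$ an independent Bernoulli$(\pi)$ variable, define

$$
r(\phi)=\frac1p\sup_{Q\in[P]}E_QM_\phi,\qquad
\ell(\phi)=\frac1pE\sum_j\omega_j\int\phi_A(B_j,Y_j(A),\tau)\,d\tau .
$$

These are the worst-case miscoverage and the length of the rule. Put

$$
\ell^*(\alpha)=\inf\{\ell(\phi):r(\phi)\le\alpha\},\qquad
\alpha_m=\frac{1-(1-\pi_*)^{m+1}}{\pi_*(m+1)} .
$$

**Theorem 2.** *Under Assumptions 1 and 2, the following hold in each setting.*

*(a) Every valid procedure satisfies $E\widehat\ell_m\ge\ell^*(\alpha)$ for every $m$ and $P$. Moreover, $\widehat\ell_m$ cannot converge in probability to a constant below $\ell^*(\alpha)$.*

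*(b) There is one procedure, valid for every $m$, such that $\widehat\ell_m\to\ell^*(\alpha)<\infty$ in probability for every $P$.*

*(c) Let $\Omega$ be the whole space. The procedure in (b) can be chosen to return bounded sets whenever $\alpha\ge\alpha_m$. If $\alpha<\alpha_m$, no valid procedure always returns sets of finite length.*

Part (b) needs no moment, smoothness or model condition. Part (a) applies to all valid methods, including the nested intervals of Lei and Candès (2021) and WLY.

For $\pi=1/2$ and $\alpha=0.1$, part (c) says that exactly 19 clusters are needed. A 90% guarantee from WLY requires $\beta=0.05$, and hence 19 calibration clusters in each arm.

## 4. The price of the union bound

Fix working models $f_a$, and let $G_a(s)=\Pr\{S_J(a)>s\mid B_J\in\Omega\}$ for $s\in\mathbb R$. Suppose that $G_a(q_a)=\beta\in(0,1)$ with $q_a>0$. The $q_a$ are the population radii of WLY, with the weights corrected as in Section 2.3, and the union bound certifies miscoverage $2\beta$ for them.

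We ask what miscoverage can be certified at the same length. By Theorem 2(b), each resulting bound on $\ell^*$ is achieved in large samples by a procedure that is valid in finite samples for all $P$.

### 4.1 Inference for an observed individual or cluster

Let $\phi^q$ be the WLY rule, which accepts $\tau$ when the implied missing outcome, in arm $a$, is within $q_a$ of $f_a(B_J)$. Its loss is $\max(D_0,D_1)$, where $D_a=\sum_j\omega_jI\{S_j(a)>q_a\}$. For any function $\theta=\theta(Z)\in[0,\omega]$,

$$
u_a=\theta/2+(D_a-\theta)_+ \tag{4}
$$

is a certificate. This is the bound for a maximum due to Lai and Robbins (1976), and $\theta=0$ gives the union bound. Replacing $q_a$ by $q_a+t$ yields a path.

**Theorem 3.** *Consider setting O.*

*(a) We have $r(\phi^q)=\min_\theta p^{-1}E\{\theta+(D_1-\theta)_++(D_0-\theta)_+\}\le2\beta$. If $\Omega$ is the whole space and all clusters have size $N\ge2$, then*

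$$
r(\phi^q)\le\beta+\sqrt{\beta(1-\beta)\,\frac{1+(N-1)\rho}{N}} . \tag{5}
$$

*Here $\rho$ is the larger, over the two arms, of the correlation of $I\{S_j(a)>q_a\}$ between two distinct members drawn at random.*

*(b) Let $\pi=1/2$, with no covariates and fixed cluster size $N$. Let the outcomes within each arm be independent with Laplace density $e^{-|y|}/2$. If $N=1$, then $\ell^*(\alpha)=2\log(2/\alpha)+o(1)$ as $\alpha\to0$. For fixed $\alpha$, $\ell^*(\alpha)\to2\log(1/\alpha)$ as $N\to\infty$.*

In (b), the WLY interval has length $2\log(1/\beta)$. The factor 2 in their Theorem 1 therefore cannot be reduced by any procedure. For a random member of a large cluster, the optimal factor is 1. Algorithm 1 with certificate (4) realizes this gain without assuming anything about $\rho$.

### 4.2 Inference based on covariates

Here WLY report $f_1(B_J)-f_0(B_J)\pm(q_1+q_0)$, of length $2(q_1+q_0)$. For $w>0$ and $c_1+c_0\ge0$, consider instead the *ramp interval*

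$$
f_1(B_J)-f_0(B_J)\pm\{c_1+c_0+w(1-\xi)\}. \tag{6}
$$

Its expected length is $2(c_1+c_0)+w$. With $h(x)=\min(1,x_+/w)$, its rule is

$$
\phi(b,\tau)=1-h\{|\tau-f_1(b)+f_0(b)|-c_1-c_0\}.
$$

Since $h$ is nondecreasing and subadditive, $u_a=\sum_j\omega_jh\{S_j(a)-c_a\}$ is a certificate. Hence

$$
r(\phi)\le\sum_{a=0}^1\frac1w\int_{c_a}^{c_a+w}G_a(s)\,ds. \tag{7}
$$

Replacing $c_a$ by $c_a+t$ yields a path. Ramp-shaped dual functions appear in Embrechts and Puccetti (2006), and the randomization is in the spirit of Ramdas and Manole (2023). Define

$$
\kappa=\min_{x>0}\frac{2e^{x/4}(1-e^{-x})}{x}=1.329\ldots .
$$

**Theorem 4.** *Consider setting B.*

*(a) If each $G_a$ has a negative derivative at $q_a$, some ramp rule has length $2(q_1+q_0)$ and $r(\phi)<2\beta$.*

*(b) If each $G_a$ is log-concave and $\beta\le1/e$, some ramp rule has length $2(q_1+q_0)$ and $r(\phi)\le\kappa\beta$.*

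*(c) The constant $\kappa$ is optimal. With $N=1$, no covariates and standard Laplace outcomes in each arm, $\ell^*(\alpha)=4\log(\kappa/\alpha)$ for all $\alpha\le\kappa/e$.*

Part (b) covers Gaussian, logistic and Laplace residuals, with unequal scales allowed. Log-concavity affects only the length and is never needed for coverage.

The gain comes from randomization. In the Laplace example, the fixed interval $[-s,s]$ has worst-case miscoverage $\gamma=2e^{-s/2}$ whenever $\gamma\le1$. To attain it, give the two outcomes opposite signs and, on an event of probability $\gamma$, absolute values $-\log(\gamma V)$ and $-\log\{\gamma(1-V)\}$, with $V$ uniform. Makarov's bound thus demands length $4\log(2/\alpha)$. However, this extremal coupling depends on $s$, and no single coupling is extremal for all the radii in (6).

Some shape condition is necessary in (b). Take independent symmetric outcomes with $G_a(s)=(1+s)^{-\nu}$. Then $\tau$ is symmetric and unimodal, so every rule of length $4q_1$ has miscoverage at least $\Pr(|\tau|>2q_1)$. This is asymptotic to $2^{1-\nu}\beta$ as $\beta\to0$, and the factor approaches 2 as $\nu\to0$.

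## 5. Numerical illustration

The table compares the methods at a guaranteed marginal coverage of 90%, with $\pi=1/2$. The entries come from the formulas above, and the lengths are large-sample limits.

| Quantity | WLY | This article |
|---|---|---|
| Calibration clusters needed for a bounded set | 38 | 19 (optimal) |
| Length, setting O, $N=100$, independent $\mathcal N(0,1)$ residuals | 3.92 | at most 3.59 |
| Length, setting B, $\mathcal N(0,1)$ residuals | 7.84 | at most 7.02 |
| Length, setting B, $N=1$, Laplace residuals | 11.98 | 10.35 (optimal) |

The second row uses (5) with $\beta=0.073$. The third uses (7) with $c_0=c_1=1.28$ and $w=1.9$.

## 6. Discussion

Under Bernoulli randomization, Theorem 2 determines both the shortest attainable length and the smallest usable trial. The procedure in part (b) searches a countable family of paths. It proves attainability, but it comes with no rate, and the explicit paths of Section 4 are the ones intended for practice.

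The ramp interval requires $\xi$ to be drawn once, independently of the data. An analyst who prefers not to randomize can report $\phi$ itself as a fuzzy interval (Geyer and Meeden, 2005). We have not treated covariate-adaptive randomization.

## Appendix: Proofs

### A.1 Proof of Proposition 1

Let $N=K$, $Y_j(0)=0$, $f_a=0$, $A_{\rm test}=0$ and $\Omega=\{X=1\}$. With probability $\epsilon=\beta/2$, every member has $X_j=1$ and $Y_j(1)=1$. Otherwise every $Y_j(1)=0$, one uniformly chosen member has $X_j=1$, and the rest have $X_j=0$. The members are exchangeable.

Each calibration cluster receives equal weight, so the weight on the score 1 in the treated arm tends to $\epsilon<\beta$. As the calibration fold grows, the interval equals $\{0\}$ with probability tending to one. Its subgroup coverage tends to

$$
\Pr(\tau_J=0\mid X_J=1)=\frac{1-\epsilon}{1-\epsilon+K\epsilon},
$$

which tends to zero as $K\to\infty$. ∎

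### A.2 Proof of Theorem 1

We follow the argument of Angelopoulos et al. (2024). Condition on the training fold and put

$$
L_i(t)=u^t_{A_i}(Z_i,\mathbf Y_i)/\pi_{A_i}-\alpha\,\omega(Z_i).
$$

Then $-\alpha\le L_i(t)\le1/\pi_*-\alpha$ and $L_i(\infty)\le0$. Give the test cluster a fictitious, independent Bernoulli$(\pi)$ assignment, and let $L_0$ be the corresponding function. The functions $L_i$, $i\in\mathcal I\cup\{0\}$, are independent and identically distributed.

Let $\widetilde t$ be the infimum of the $t$ at which their sum is at most zero. The upper bound on $L_0$ gives $\widetilde t\le\widehat t$. The sum is at most zero at $\widetilde t$, by right-continuity or because $\widetilde t=\infty$. Since $\widetilde t$ is symmetric in the $n+1$ clusters,

$$
EL_0(\widehat t)\le EL_0(\widetilde t)=\frac1{n+1}E\sum_{i\in\mathcal I\cup\{0\}}L_i(\widetilde t)\le0 .
$$

Averaging over the fictitious assignment shows that $E(u_1^{\widehat t}+u_0^{\widehat t})\le\alpha p$ on the test cluster.

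Given the data, $W$ and $A_{\rm test}$, the probability that $\tau_J\notin\widehat C$ and $B_J\in\Omega$ is the sum in (2) with $a=A_{\rm test}$. By (3), it is at most $u_1^{\widehat t}+u_0^{\widehat t}$. Take expectations and divide by $p$. ∎

### A.3 Proof of Theorem 2

We use two standard results.

- *Vitali–Carathéodory* (Rudin, 1987, Theorem 2.25). For a locally finite Borel measure on a Euclidean space, an integrable function has lower semicontinuous majorants with integrals arbitrarily close to its own.
- *Kantorovich duality* (Villani, 2009, Theorem 5.10). For two laws on Polish spaces and a lower semicontinuous cost with values in $[0,\infty]$, the minimum expected cost over couplings equals the supremum of $Eg_1+Eg_0$ over bounded continuous pairs whose sum is at most the cost.

**Lemma 1.** *For every $P$, the function $\ell^*$ is finite and continuous on $(0,1)$. There is a sequence of paths, not depending on $P$, with the following properties.*

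*(i) For $t<\infty$, each $\phi^t$ vanishes when $|\tau|$ exceeds a constant. For each $(z,\mathbf y)$, $u_a^t(z,\mathbf y)=0$ for large $t$.*

*(ii) For every $P$ and $\epsilon>0$, some path has $E(u_1^0+u_0^0)<\alpha p$ and $\ell(\phi^0)<\ell^*(\alpha)+\epsilon$.*

*Proof.* Treat the $\omega_j\in\{0,1/N\}$ as additional coordinates of $Z$. Then $W$ takes values in a countable disjoint union of Euclidean spaces, and $M_\phi$ is continuous whenever $\phi$ is. The set $[P]$ is tight and closed, hence weakly compact.

By tightness, the rule $I\{|\tau|\le K\}$ has $r\to0$ as $K\to\infty$, so $\ell^*$ is finite. Since $r$ is convex and $\ell$ is affine, $\ell^*$ is convex and therefore continuous.

*Continuous rules.* By continuity of $\ell^*$, there is a rule $\phi$ with $r(\phi)<\alpha$ and $\ell(\phi)<\ell^*(\alpha)+\epsilon$. Each component of $\phi$ enters $\ell$ through a locally finite measure. By Vitali–Carathéodory and truncation at 1, we may enlarge $\phi$ to a lower semicontinuous rule while keeping both inequalities.

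Choose continuous, compactly supported rules $\psi_k\uparrow\phi$. By dominated convergence, the increasing open sets $\{Q\in[P]:E_QM_{\psi_k}<\alpha p\}$ cover $[P]$. By compactness, one of them equals $[P]$. The supremum defining $r(\psi_k)$ is attained, so this $\psi=\psi_k$ has $r(\psi)<\alpha$ and $\ell(\psi)<\ell^*(\alpha)+\epsilon$.

*Dual functions.* Apply Kantorovich duality to the laws of $(Z,\mathbf Y(1))$ and $(Z,\mathbf Y(0))$. Take the cost to be $1-M_\psi$ when the two values of $Z$ agree, and $+\infty$ otherwise. Setting $v_1=1-g_1$ and $v_0=-g_0$ gives bounded continuous functions with $v_1+v_0\ge M_\psi$ and $E(v_1+v_0)<\alpha p$.

*A countable family.* For each integer $K$, consider all continuous triples $(\psi,v_1,v_0)$ with $v_1+v_0\ge M_\psi$, $|v_a|\le K$, and $\psi=0$ for $|\tau|>K$. This set is separable under locally uniform convergence, so fix a countable dense subset of it. By bounded convergence, $\ell(\psi)$ and $E(v_1+v_0)$ are continuous on the set. Hence, for any $P$ and $\epsilon$, one of these countably many triples satisfies both strict inequalities.

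*Paths.* For each such triple, put $d(z)=\inf_{\mathbf y}v_1(z,\mathbf y)$, which is bounded and upper semicontinuous. Both $v_1-d$ and $v_0+d$ are nonnegative. Since $M_\psi\le\omega$, the functions

$$
\widetilde v_1=\min(\omega,v_1-d),\qquad\widetilde v_0=\min(\omega,v_0+d)
$$

form a certificate for $\psi$, with sum at most $v_1+v_0$. For each integer $T\ge1$, define a path by

$$
(\phi^t,u_a^t)=
\begin{cases}
\big(\psi,\ \max[\widetilde v_a,\ \omega I\{\|\mathbf y\|_\infty>T\}]\big),&t<T,\\
\big(I\{|\tau|\le2t\},\ \omega I\{\|\mathbf y\|_\infty>t\}\big),&t\ge T.
\end{cases}
$$

These paths satisfy (i). Since $Eu_a^0\to E\widetilde v_a$ as $T\to\infty$, they also satisfy (ii). ∎

**Part (a).** Given a valid procedure, let $\phi_a(b,y,\tau)$ be the probability, over the data and auxiliary randomness, that it includes $\tau$ for the input $(b,a,y)$. This rule is the same under every $Q\in[P]$, because the data have the same law.

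Under $Q$, let $A_{\rm test}$ be the maximizer in (2). Validity gives $E_QM_\phi\le\alpha p$, so $r(\phi)\le\alpha$. By Fubini's theorem, $E\widehat\ell_m=\ell(\phi)\ge\ell^*(\alpha)$.

Next suppose that $\delta_m=\Pr(\widehat\ell_m>s)\to0$. Replace the output by the empty set when $\widehat\ell_m>s$. The averaged rule then has length at most $s$ and $r\le\alpha+\delta_m$. Hence $s\ge\ell^*(\alpha+\delta_m)\to\ell^*(\alpha)$.

**Part (b).** Run Algorithm 1 with

$$
n=\min\big[m,\ \max\{\lceil m/2\rceil,\ \lceil1/(\pi_*\alpha)\rceil-1\}\big],\qquad n'=m-n .
$$

Enumerate the paths of Lemma 1, and let $H_k$ be a constant bounding $\int\phi^0\,d\tau$ for path $k$. Call path $k$ a *candidate* if $k\le n'$, $H_k\le n'^{1/8}$, and the training mean of $L_i(0)$ is at most $-2n'^{-1/4}$. Choose the candidate with the smallest training mean of

$$
\sum_j\omega_{ij}\int\phi^0_{A_i}(B_{ij},Y_{ij},\tau)\,d\tau ,
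$$

a variable with expectation $p\,\ell(\phi^0)$. If there is no candidate, choose the first path. Theorem 1 gives validity.

By Hoeffding's inequality, with probability at least $1-4n'\exp(-Cn'^{1/4})$ for a constant $C>0$, both training means are within $n'^{-1/4}$ of their expectations for all $k\le n'$ with $H_k\le n'^{1/8}$. On this event, for large $m$, the path in Lemma 1(ii) is a candidate. The chosen path then satisfies

$$
EL_i(0)\le-n'^{-1/4},\qquad \ell^*(\alpha)\le\ell(\phi^0)\le\ell^*(\alpha)+\epsilon+2n'^{-1/4}/p .
$$

Since $n\ge n'$, Hoeffding's inequality on the calibration fold gives $\Pr(\widehat t=0)\to1$. When $\widehat t=0$ we have $\widehat\ell_m=\ell(\phi^0)$. As $\epsilon$ is arbitrary, (b) follows.

**Part (c), existence.** If $(m+1)\pi_*\alpha\ge1$, then also $(n+1)\pi_*\alpha\ge1$. Since $\omega=1$, Lemma 1(i) shows that $\widehat t<\infty$ and that the output is bounded.

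For the finitely many other $m$ with $\alpha\ge\alpha_m$, report $[-2T,2T]$ with $T=\max_{i,j}|Y_{ij}|$. Let $T'=\max_{a,j}|Y_j(a)|$ on the test cluster, and put $F(s)=\Pr(T'\ge s)$. A trial cluster shows an outcome of absolute value at least $s$ with probability at least $\pi_*F(s)$. Miscoverage requires $T'>T$, and $\Pr\{F(T')\le x\}\le x$. The miscoverage is therefore at most

$$
E\{1-\pi_*F(T')\}^m\le\int_0^1(1-\pi_*x)^m\,dx=\alpha_m .
$$

**Part (c), impossibility.** By symmetry assume $\pi=\pi_*$, and consider a procedure whose sets always have finite length. Take $N=1$, constant covariates, $Y(0)=0$ and $A_{\rm test}=0$. Give each cluster a hidden label $k$, uniform on $\{1,\dots,K\}$, and let $Y(1)$ be uniform on $[0,b_k]$.

Let $\mathcal E_k$ be the event that all treated trial clusters have labels below $k$. Given $\mathcal E_k$, the law of $\widehat C$ depends only on $b_1,\dots,b_{k-1}$. We can therefore choose $b_1,b_2,\dots$ in turn so that

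$$
E\{\min(1,|\widehat C|/b_k)\mid\mathcal E_k\}\le\epsilon .
$$

On $\mathcal E_k$, a test cluster with label $k$ is then covered with probability at most $\epsilon$. The miscoverage is at least

$$
\frac{1-\epsilon}K\sum_{k=1}^K\Big(1-\pi\,\frac{K-k+1}K\Big)^m .
$$

This tends to $\alpha_m$ as $K\to\infty$ and $\epsilon\to0$. ∎

### A.4 Proof of Theorem 3

**Part (a).** Certificate (4) bounds $r(\phi^q)$ for every $\theta$, and $\theta=0$ gives $2\beta$.

For equality, couple $D_1$ and $D_0$ countermonotonically given $Z$, and draw each $\mathbf Y(a)$ from its conditional law given $(Z,D_a)$. The resulting law lies in $[P]$. Writing $F_a(x)=\Pr(D_a>x\mid Z)$, it satisfies

$$
\Pr\{\max(D_0,D_1)>x\mid Z\}=\min\{1,F_0(x)+F_1(x)\}.
$$

Let $\theta(Z)$ be the least $x\ge0$ with $F_0(x)+F_1(x)\le1$. Integrating over $x\ge0$ gives the stated formula.

For (5), take $\theta=\beta$. Since $ED_a=\beta$,

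$$
E(D_a-\beta)_+=\tfrac12E|D_a-\beta|\le\tfrac12\sqrt{\operatorname{var}D_a}.
$$

Expanding the square gives $\operatorname{var}D_a\le\beta(1-\beta)\{1+(N-1)\rho\}/N$.

**Part (b).** The upper bounds follow from (a) with $f_a=0$ and $\rho=0$. For the lower bounds, let $r(\phi)\le\alpha$ and couple the two arms independently. Write $f(y)=e^{-|y|}/2$ and $\lambda=4/\alpha$, and note that $\int\min(1,Le^{-|y|})\,dy=2\log L+2$ for $L\ge1$.

Suppose that an arm with outcome $y$ is revealed with probability $g(y,y')$ when the other outcome is $y'$. Change variables from $\tau$ to $y'$ and minimize pointwise over $\phi$ to obtain

$$
2\ell(\phi)+\lambda\alpha\ge2\int f(y)\int\min\{1,\lambda g(y,y')f(y')\}\,dy'\,dy. \tag{8}
$$

The choice $g=1/2$ is available for every $N$, and it gives $\ell(\phi)\ge2\log(1/\alpha)$.

For $N=1$, put $\epsilon=\sqrt\alpha$ with $\alpha$ small. Reveal the outcome of smaller absolute value with probability $1-\epsilon$, and the other with probability $\epsilon$. Consider $y$ with $\lambda\epsilon f(y)\ge1$, a set of probability $1-\sqrt\alpha/2$. The inner integrand in (8) equals 1 for $|y'|<|y|$, and it equals $\min\{1,\lambda(1-\epsilon)f(y')\}$ for $|y'|>|y|$. Hence

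$$
\ell(\phi)\ge\Big(1-\frac{\sqrt\alpha}2\Big)\Big\{2\log\frac{2(1-\sqrt\alpha)}\alpha+2\Big\}-2=2\log\frac2\alpha-o(1).\qquad∎
$$

### A.5 Proof of Theorem 4

The function defining $\kappa$ equals $2\int_0^1e^{x(1/4-v)}\,dv$, so it is strictly convex. Its logarithmic derivative is $1/4+1/(e^x-1)-1/x$, which is negative at 3 and positive at 4. The minimizer $x_*$ therefore satisfies

$$
3<x_*<4,\qquad\frac{x_*}{e^{x_*}-1}=1-\frac{x_*}4. \tag{9}
$$

Numerically, $x_*\approx3.59$.

**Part (a).** Take $c_a=q_a-w/4$ with $w$ small. The length is $2(q_1+q_0)$, and the $a$th term of (7) is $\beta+G_a'(q_a)w/4+o(w)<\beta$.

**Part (b).** A supporting line of $\log G_a$ at $q_a$ gives a number $\sigma_a>0$ such that

$$
G_a(s)\le\beta\exp\{-(s-q_a)/\sigma_a\}\quad\text{for all }s .
$$

Letting $s\uparrow0$ shows that $q_a\ge\sigma_a\log(1/\beta)\ge\sigma_a$. Put $\sigma=\sigma_0+\sigma_1$, $w=x_*\sigma/2$ and

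$$
c_a=q_a+\sigma_a\log\frac{\sigma(1-e^{-w/\sigma_a})}{\kappa w}.
$$

The $a$th term of (7) is at most

$$
\beta e^{(q_a-c_a)/\sigma_a}\,\frac{\sigma_a}w\,(1-e^{-w/\sigma_a})=\kappa\beta\,\frac{\sigma_a}\sigma ,
$$

so the sum is at most $\kappa\beta$. The function $x\mapsto\log(1-e^{-x})$ is concave. Jensen's inequality with weights $\sigma_a/\sigma$ gives

$$
c_1+c_0\le q_1+q_0+\sigma\log\frac{2(1-e^{-x_*})}{\kappa x_*}=q_1+q_0-\frac w2 .
$$

Increase $c_1$ until equality holds, which cannot increase (7). Then $c_1+c_0\ge\sigma(1-x_*/4)>0$, and the length is $2(q_1+q_0)$.

**Part (c).** Put $\beta=\alpha/\kappa$ and $f_a=0$. Part (b) gives $\ell^*(\alpha)\le4\log(1/\beta)$. The rule it produces, $\phi^*$, has $w=x_*$ and $c_0=c_1=c=\log(1/\beta)-w/4$. We construct a coupling under which $\phi^*$ is shortest.

We use the joint mixability theorem of Wang and Wang (2016). It states that laws with nonincreasing densities on supports $[a_i,b_i]$ and means $\mu_i$ can be coupled to have a constant sum if

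$$
\textstyle\sum_ia_i+\max_i(b_i-a_i)\le\sum_i\mu_i\le\sum_ib_i-\max_i(b_i-a_i).
$$

Let $\eta=e^{-c}(1-e^{-w})/w$ and $\Delta=1-w/4$. By (9), $\beta\le1/e$ and the definition of $\kappa$,

$$
e^{-c}\ge3\eta,\qquad e^{-c-w}=\Delta\eta,\qquad\Delta\le\min(c,1/4),\qquad2\eta=\alpha .
$$

We couple two standard exponential variables $S_1$ and $S_0$ in three pieces.

1. *Middle.* Each variable has mass $w\eta$ on $(c,c+w)$. Conditionally on this range, $S_a-c$ has a decreasing density on $[0,w]$, with mean $1-w/(e^w-1)=w/4$. These two laws and the uniform law on $[0,w]$ have means summing to $w$, so they can be coupled to have sum $w$. On this piece, $S_1+S_0$ has density exactly $\eta$ on $(2c,2c+w)$.

2. *Tails.* Pair $S_1=c+w+x$, for $x>0$, with $S_0=c-\Delta(1-e^{-x})$, and do the same with the arms exchanged. This uses density $\eta$ from each marginal on $(c-\Delta,c)$. The sum exceeds $2c+w$ and has derivative at least $1-\Delta$ in $x$. Its density is therefore at most $2\Delta\eta/(1-\Delta)<\eta$.

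3. *Remainder.* The unused parts of the two marginals coincide and have density at least $2\eta$ on $(0,c)$. Set $S_1=S_0$ there. The sum has density at least $\eta$ on $(0,2c)$.

Let $Y(1)=\zeta S_1$ and $Y(0)=-\zeta S_0$, where $\zeta$ is an independent fair sign. Both outcomes are standard Laplace. The density $g$ of $\tau$ is at least $\eta/2$ where $\phi^*=1$, equal to $\eta/2$ where $0<\phi^*<1$, and at most $\eta/2$ where $\phi^*=0$.

The miscoverage of $\phi^*$ under this coupling is $w\eta/2+2\Delta\eta=2\eta=\alpha$. Any rule with $r(\phi)\le\alpha$ thus has $\int(\phi-\phi^*)g\ge0$. Also $(\phi-\phi^*)(g-\eta/2)\le0$ almost everywhere. Integrating gives

$$
\ell(\phi)\ge\ell(\phi^*)=4c+w=4\log(\kappa/\alpha).\qquad∎
$$

## References

Angelopoulos, A. N., Bates, S., Fisch, A., Lei, L. and Schuster, T. (2024). Conformal risk control. *International Conference on Learning Representations*.

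Bodik, J., Huang, Y. and Yu, B. (2025). Cross-world assumption and refining prediction intervals for individual treatment effects. arXiv:2507.12581.

Du, J. and Li, X. (2026). Sharp design-based inference for quantiles of individual treatment effects. arXiv:2611.00607.

Dunn, R., Wasserman, L. and Ramdas, A. (2023). Distribution-free prediction sets for two-layer hierarchical models. *Journal of the American Statistical Association* 118, 2491–2502.

Embrechts, P. and Puccetti, G. (2006). Bounds for functions of dependent risks. *Finance and Stochastics* 10, 341–352.

Geyer, C. J. and Meeden, G. D. (2005). Fuzzy and randomized confidence intervals and P-values. *Statistical Science* 20, 358–366.

Ji, W., Lei, L. and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

Kivaranovic, D., Ristl, R., Posch, M. and Leeb, H. (2020). Conformal prediction intervals for the individual treatment effect. arXiv:2006.01474.

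Lai, T. L. and Robbins, H. (1976). Maximally dependent random variables. *Proceedings of the National Academy of Sciences* 73, 286–288.

Lee, Y., Barber, R. F. and Willett, R. (2023). Distribution-free inference with hierarchical data. arXiv:2306.06342.

Lei, L. and Candès, E. J. (2021). Conformal inference of counterfactuals and individual treatment effects. *Journal of the Royal Statistical Society, Series B* 83, 911–938.

Makarov, G. D. (1982). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. *Theory of Probability and Its Applications* 26, 803–806.

Ramdas, A. and Manole, T. (2023). Randomized and exchangeable improvements of Markov's, Chebyshev's and Chernoff's inequalities. arXiv:2304.02611.

Rudin, W. (1987). *Real and Complex Analysis*, 3rd edition. McGraw-Hill.

Shen, Y. and Yu, M. (2026). Conditional predictive inference for general structured data with group symmetries. arXiv:2605.17934.

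Villani, C. (2009). *Optimal Transport: Old and New*. Springer.

Wang, B., Li, F. and Yu, M. (2024). Conformal causal inference for cluster randomized trials: model-robust inference without asymptotic approximations. arXiv:2401.01977.

Wang, B. and Wang, R. (2016). Joint mixability. *Mathematics of Operations Research* 41, 808–826.

Zhang, Z. and Richardson, T. S. (2025). Individual treatment effect: prediction intervals and sharp bounds. arXiv:2506.07469.
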